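\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\btu}{\mathbin{\triangle}}
\newcommand{\dpv}{\mathbin{\bar{\ast}}}

\title[The Penrose polynomial and twists of matroids]
{Short proofs for the Penrose polynomial of a delta-matroid and for twists of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35 (primary), 05C31 (secondary)}

\begin{document}

\begin{abstract}
Chun, Moffatt, Noble and Rueckriemen proved that the Penrose polynomial of a vf-safe
delta-matroid is an alternating sum of characteristic polynomials. We show that this identity
follows from one interchange of summation, with no induction and no classification of loops.
The only consequence of the exchange axiom that the cancellation requires is that each feasible
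set contains one of minimum size. The same fact gives a short proof of their rough structure
theorem for twists of matroids.
\end{abstract}

\maketitle

\section{Overview}

Results about embedded graphs often point the way to results about delta-matroids. Chun,
Moffatt, Noble and Rueckriemen developed this theme in~\cite{CMNR}. Our main concern is their
identity
\[
  P(D;\lambda)=\sum_{A\subseteq E}(-1)^{|A|}\,\chi\bigl((D+A)^*;\lambda\bigr),
\]
which expands the Penrose polynomial of a vf-safe delta-matroid $D$ in characteristic
polynomials. It generalises a formula of Ellis-Monaghan and Moffatt~\cite{EMM13,EMM15} for ribbon
graphs. The proof in~\cite{CMNR}, which is the only one we know for delta-matroids, is an
induction that splits into six cases. It draws on a recursion for $P$ from~\cite{BH12}, a theorem
from~\cite{BH13} comparing three lower matroids, and six lemmas, most of which track how the
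various kinds of ribbon loop behave under duality.

We prove the identity without any of these. Write each characteristic polynomial as a sum over
subsets $B$ of $E$. The term indexed by $B$ depends only on what the feasible sets look like
outside $B$, and loop complementation on an element of $B$ does not alter this. So the terms with
$B\neq\emptyset$ cancel in pairs. Those with $B=\emptyset$ are the terms in the definition of $P$.

We also give a short proof of the rough structure theorem of~\cite{CMNR} for twists of matroids.
Both theorems are proved in full generality. From the literature we assume only the foundational
facts listed in Section~\ref{ss.defs}. Our lemmas are elementary and known. We prove each of them,
and what we contribute is the way in which they are combined.

The paper is laid out in the following way. Section~\ref{s.back} contains the definitions and the
one lemma common to both proofs. Section~\ref{s.twist} deals with twists of matroids, and is not
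used afterwards. Section~\ref{s.loop} describes loop complementation. In Section~\ref{s.pen} we
prove the identity above, and note that the argument extends to the transition polynomial.

\section{Background on delta-matroids}\label{s.back}

\subsection{Set systems and delta-matroids}\label{ss.defs}

Let $E$ be a finite set. We write $A^c$ for $E-A$ and $\btu$ for symmetric difference, and we
drop the braces from singletons. A \emph{set system} $D=(E,\F)$ is specified by a collection
$\F=\F(D)$ of subsets of $E$, its \emph{feasible sets}. It is a \emph{delta-matroid}~\cite{Bou87}
if $\F\neq\emptyset$ and the following \emph{exchange axiom} holds: whenever $X,Y\in\F$ and
$u\in X\btu Y$, some $v\in X\btu Y$, possibly equal to $u$, has $X\btu\{u,v\}\in\F$. A
\emph{matroid} is a delta-matroid whose feasible sets, now called \emph{bases}, have a common
size. Its rank function is $r(X)=\max|B\cap X|$, the maximum being over all bases $B$.

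The \emph{twist} $D*A$ of a set system has the feasible sets $F\btu A$ for $F\in\F$, and the
\emph{dual} is $D^*=D*E$. Twisting preserves the exchange axiom, since it does not change the
symmetric difference of two sets. The feasible sets of least size in a delta-matroid $D$ are the
bases of a matroid~\cite{Bou89}. This is the \emph{lower matroid} $D_{\min}$, and its rank is
denoted by $d_D$.

The remaining notions are needed only in Section~\ref{s.twist}. An element lying in all feasible
sets is a \emph{coloop}. To \emph{delete} a coloop $e$, remove it from the ground set and from each
feasible set. To delete any other element $e$, remove it from the ground set and discard the
feasible sets containing it. Deleting the elements of $A$ one at a time from a delta-matroid $D$
gives a delta-matroid $D\setminus A$ that does not depend on the order chosen~\cite{BD91}.

A set $A$ is \emph{separating} in a matroid if the matroid is the direct sum of a matroid on $A$
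and a matroid on $A^c$; we allow $A=\emptyset$ and $A=E$. This is equivalent to
$r(A)=r(E)-r(A^c)$ \cite[Proposition~4.2.1]{Oxley}. The two sides are the largest and smallest
values of $|B\cap A|$ over all bases $B$. So $A$ is separating exactly when all bases meet $A$ in
the same number of elements.

\subsection{The lower matroid}

The next lemma is well known; see~\cite[Section~4]{BH13} and the references there. The proof is
the usual one, found for instance in~\cite{ASS}.

\begin{lemma}\label{l.min}
Each feasible set of a delta-matroid $D$ contains a basis of $D_{\min}$.
\end{lemma}

\begin{proof}
Given a feasible set $F$, take a basis $B$ of $D_{\min}$ minimising $|B-F|$, and suppose that
$u\in B-F$. There is some $v\in B\btu F$ for which $B'=B\btu\{u,v\}$ is feasible. As
$|B'|\geq|B|$, we must have $v\in F-B$. Then $B'$ is a basis of $D_{\min}$ with $|B'-F|<|B-F|$,
a contradiction.
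\end{proof}

\section{Twists of matroids}\label{s.twist}

Moffatt~\cite{Mo12} determined which partial duals of a ribbon graph are plane. The following
theorem is the delta-matroid counterpart of his result.

\begin{theorem}[Chun, Moffatt, Noble and Rueckriemen~\cite{CMNR}]\label{t.twist}
For a delta-matroid $D=(E,\F)$ and a set $A\subseteq E$, the twist $D*A$ is a matroid precisely
when
\begin{enumerate}
\item[(i)] $A$ is separating in $D_{\min}$, and
\item[(ii)] each of $D\setminus A$ and $D\setminus A^c$ is a matroid.
\end{enumerate}
\end{theorem}

The proof of sufficiency in~\cite{CMNR} is an induction that controls every feasible set. Chun,
Hall, Merino, Moffatt and Noble~\cite{CHMMN} later deduced the theorem from a more general formula
for the width of a twist. Their calculation is brief, but it imports from~\cite{CMNR1} an
expression for the width of a restriction in terms of Bouchet's rank function. We need no such
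formula, because it is enough to examine a single feasible set. First we unwind the definition of
deletion; a description of this kind is also used in~\cite{CMNR}.

\begin{lemma}\label{l.del}
Let $D=(E,\F)$ be a delta-matroid, let $A\subseteq E$, and let $I$ be a smallest set of the form
$F\cap A$ with $F\in\F$. Then $\F(D\setminus A)=\{F-A: F\in\F,\ F\cap A=I\}$.
\end{lemma}

\begin{proof}
Delete the elements of $A-I$ first. None is a coloop when its turn comes, since some feasible set
avoids them all. The feasible sets that survive are those with $F\cap A\subseteq I$, that is, with
$F\cap A=I$. The elements of $I$ are now coloops, and deleting them removes them from each of
these sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.twist}]
If $D*A$ is a matroid, then $|F\btu A|=|F|+|A|-2|F\cap A|$ is constant on $\F$. So each of $|F|$
and $|F\cap A|$ determines the other. Hence $A$ is separating in $D_{\min}$ and, by
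Lemma~\ref{l.del}, $D\setminus A$ is a matroid. The same applies to $D\setminus A^c$, as
$D*A^c=(D*A)^*$ is also a matroid.

Conversely, assume (i) and (ii), and fix a basis $B$ of $D_{\min}$. By (i) and Lemma~\ref{l.min},
$B\cap A$ is a smallest intersection of $A$ with a feasible set. Suppose that $F\in\F$ and
$F\btu A\supseteq B\btu A$, or equivalently that
\[
  F\cap A\subseteq B\cap A \qquad\text{and}\qquad F-A\supseteq B-A .
\]
The first inclusion must be an equality. Then Lemma~\ref{l.del} shows that $F-A$ and $B-A$ are
both bases of the matroid $D\setminus A$, so the second is an equality too. Thus $B\btu A$ is
maximal under inclusion in $\F(D*A)$. By symmetry $B\btu A^c$ is maximal in $\F(D*A^c)$, which, on
taking complements, says that $B\btu A$ is minimal in $\F(D*A)$. By Lemma~\ref{l.min}, applied to
$D*A$ and to its dual, $B\btu A$ has both the least and the greatest size of any feasible set of
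$D*A$. So $D*A$ is a matroid.
\end{proof}

\section{Loop complementation}\label{s.loop}

Loop complementation was defined by Brijder and Hoogeboom~\cite{BH11}, and was shown
in~\cite{CMNR} to correspond to giving an edge of a ribbon graph a half-twist. For a set system
$D=(E,\F)$ and $e\in E$, the set system $D+e$ on $E$ has
\[
  \F(D+e)=\F\btu\{F\cup e: F\in\F,\ e\notin F\}.
\]
As in~\cite{BH11}, we view this as linear algebra over $\mathrm{GF}(2)$. For $X\subseteq E-e$, let
$a,b\in\mathrm{GF}(2)$ indicate whether $X$ and $X\cup e$, respectively, are feasible. Then the
two operations at $e$ act by
\begin{equation}\label{e.pairs}
  {*e}\colon (a,b)\mapsto(b,a), \qquad\qquad {+e}\colon (a,b)\mapsto(a,a+b).
\end{equation}
Both are involutions. Operations at distinct elements $e$ and $f$ commute: if the indicators of
four sets that agree outside $\{e,f\}$ are arranged in a $2\times2$ matrix, then one operation acts
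on the rows and the other on the columns. So we may define $D+A$ by applying $+e$ for each
$e\in A$, and
\[
  (D+A)+e=D+(A\btu e).
\]
We read strings of operations from left to right. The \emph{dual pivot} is $D\dpv A=D*A+A*A$. A
delta-matroid is \emph{vf-safe} if all set systems reachable from it by twists and loop
complementations are delta-matroids.

The following observation is made in passing in~\cite[Section~3]{BH13}.

\begin{lemma}\label{l.proj}
The collection $\{F-e:F\in\F(D)\}$ does not change when the set system $D$ is replaced by $D+e$ or
by $D*e$.
\end{lemma}

\begin{proof}
A subset $X$ of $E-e$ is in this collection if and only if its pair $(a,b)$ is non-zero. The maps
in~\eqref{e.pairs} are linear and invertible.
\end{proof}

\section{The Penrose and characteristic polynomials}\label{s.pen}

The \emph{Penrose polynomial} of a vf-safe delta-matroid $D=(E,\F)$, due to Brijder and
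Hoogeboom~\cite{BH12}, is
\[
  P(D;\lambda)=\sum_{A\subseteq E}(-1)^{|A|}\lambda^{d_{D*E\dpv A}}.
\]
The \emph{characteristic polynomial} of a delta-matroid $D$ is taken in~\cite{CMNR} to be that of
its lower matroid. Thus, with $r$ the rank function of $D_{\min}$,
\[
  \chi(D;\lambda)=\sum_{B\subseteq E}(-1)^{|B|}\lambda^{r(E)-r(B)}.
\]
Here $r(E)-r(B)$ is the least value of $|F-B|$ over the bases $F$ of $D_{\min}$. By
Lemma~\ref{l.min}, letting $F$ range over all feasible sets does not lower this minimum. Hence
\begin{equation}\label{e.chi}
  \chi(D;\lambda)=\sum_{B\subseteq E}(-1)^{|B|}\lambda^{\min\{|F-B|\,:\,F\in\F(D)\}}.
\end{equation}
The advantage of~\eqref{e.chi} is that the lower matroid, which changes in a complicated way as
operations are applied to $D$, no longer appears.

\begin{theorem}[Chun, Moffatt, Noble and Rueckriemen~\cite{CMNR}]\label{t.main}
Every vf-safe delta-matroid $D=(E,\F)$ satisfies
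\[
  P(D;\lambda)=\sum_{A\subseteq E}(-1)^{|A|}\,\chi\bigl((D+A)^*;\lambda\bigr).
\]
\end{theorem}

\begin{proof}
For $A,B\subseteq E$, put
\[
  h(A,B)=\min\{|F^c-B|:F\in\F(D+A)\}.
\]
Each $(D+A)^*$ is a delta-matroid, whose feasible sets are the complements of those of $D+A$.
So~\eqref{e.chi} gives
\[
  \sum_{A\subseteq E}(-1)^{|A|}\,\chi\bigl((D+A)^*;\lambda\bigr)
  =\sum_{B\subseteq E}(-1)^{|B|}\sum_{A\subseteq E}(-1)^{|A|}\lambda^{h(A,B)}.
\]
Suppose that $B\neq\emptyset$, and fix $e\in B$. The set $F^c-B$ depends only on $F-e$, so
Lemma~\ref{l.proj}, applied to $D+A$, gives $h(A\btu e,B)=h(A,B)$. The terms for $A$ and $A\btu e$
therefore cancel, and the inner sum is zero.

Only $B=\emptyset$ remains. We have $h(A,\emptyset)=d_{(D+A)^*}$ and, because operations at
distinct elements commute,
\[
  D*E\dpv A=D*A^c+A*A=D+A*A^c*A=(D+A)^*.
\]
So the inner sum for $B=\emptyset$ is $P(D;\lambda)$.
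\end{proof}

This cancellation has a forerunner for ribbon graphs. Extending work of Jaeger~\cite{Ja90} and
Aigner~\cite{Ai97}, Ellis-Monaghan and Moffatt~\cite{EMM15} wrote the transition polynomial with
weights $(\alpha,\beta,\gamma)$ as a sum over edge colourings of the medial graph. A vertex that
sees just one colour contributes a factor $\alpha+\beta+\gamma$, which is zero for the Penrose
polynomial. Kauffman, Silver and Williams~\cite{KSW} also use colourings to write a related
polynomial as a sum of chromatic polynomials. A general delta-matroid has no medial graph to
colour, and Equation~\eqref{e.chi} and Lemma~\ref{l.proj} take the place of these arguments.

\medskip

To finish, we observe that the condition $\alpha+\beta+\gamma=0$ plays the same part for
delta-matroids. Give each $e\in E$ weights $\alpha_e,\beta_e,\gamma_e$ in a commutative ring. For an
ordered partition $(X,Y,Z)$ of $E$ into possibly empty blocks, let
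$w(X,Y,Z)=\prod_{e\in X}\alpha_e\prod_{e\in Y}\beta_e\prod_{e\in Z}\gamma_e$. The \emph{transition
polynomial}~\cite{BH14} of a vf-safe delta-matroid $D$ is
\[
  Q(D;\lambda)=\sum_{(X,Y,Z)}w(X,Y,Z)\,\lambda^{d_{D*Y\dpv Z}}.
\]

\begin{proposition}
If $D$ is vf-safe and $\alpha_e+\beta_e+\gamma_e=0$ for all $e\in E$, then
\[
  Q(D;\lambda)=\sum_{(X,Y,Z)}w(X,Y,Z)\,\chi(D*Y\dpv Z;\lambda).
\]
\end{proposition}

\begin{proof}
Expand the right-hand side by~\eqref{e.chi}. The terms with $B=\emptyset$ sum to $Q(D;\lambda)$.
For $B\neq\emptyset$, fix $e\in B$ and group the partitions into triples that differ only in which
block contains $e$. The delta-matroids arising from a triple have the form $D'$, $D'*e$ and
$D'\dpv e$. By Lemma~\ref{l.proj} they give the same power of $\lambda$, so the triple contributes a
multiple of $\alpha_e+\beta_e+\gamma_e=0$.
\end{proof}

\begin{thebibliography}{99}

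\bibitem{Ai97} M.~Aigner, The Penrose polynomial of a plane graph,
\emph{Math. Ann.} 307 (1997), 173--189.

\bibitem{ASS} R.~C.~Avohou, B.~Servatius and H.~Servatius, Generate $\Delta$-matroids from
matroids, arXiv:2111.04035.

\bibitem{Bou87} A.~Bouchet, Greedy algorithm and symmetric matroids,
\emph{Math. Program.} 38 (1987), 147--159.

\bibitem{Bou89} A.~Bouchet, Maps and $\Delta$-matroids, \emph{Discrete Math.} 78 (1989), 59--71.

\bibitem{BD91} A.~Bouchet and A.~Duchamp, Representability of $\Delta$-matroids over
$\mathrm{GF}(2)$, \emph{Linear Algebra Appl.} 146 (1991), 67--78.

\bibitem{BH11} R.~Brijder and H.~J.~Hoogeboom, The group structure of pivot and loop
complementation on graphs and set systems, \emph{European J. Combin.} 32 (2011), 1353--1367.

\bibitem{BH12} R.~Brijder and H.~J.~Hoogeboom, Quaternary bicycle matroids and the Penrose
polynomial for delta-matroids, arXiv:1210.7718.

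\bibitem{BH13} R.~Brijder and H.~J.~Hoogeboom, Nullity and loop complementation for
delta-matroids, \emph{SIAM J. Discrete Math.} 27 (2013), 492--506; arXiv:1010.4497.

\bibitem{BH14} R.~Brijder and H.~J.~Hoogeboom, Interlace polynomials for multimatroids and
delta-matroids, \emph{European J. Combin.} 40 (2014), 142--167.

\bibitem{CHMMN} C.~Chun, R.~Hall, C.~Merino, I.~Moffatt and S.~Noble, The structure of
delta-matroids with width one twists, \emph{Electron. J. Combin.} 25 (2018); arXiv:1705.09129.

\bibitem{CMNR1} C.~Chun, I.~Moffatt, S.~D.~Noble and R.~Rueckriemen, Matroids, delta-matroids and
embedded graphs, \emph{J. Combin. Theory Ser. A} 167 (2019), 7--59.

\bibitem{CMNR} C.~Chun, I.~Moffatt, S.~D.~Noble and R.~Rueckriemen, On the interplay between
embedded graphs and delta-matroids, \emph{Proc. Lond. Math. Soc.} 118 (2019), 675--700;
arXiv:1602.01306.

\bibitem{EMM13} J.~A.~Ellis-Monaghan and I.~Moffatt, A Penrose polynomial for embedded graphs,
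\emph{European J. Combin.} 34 (2013), 424--445.

\bibitem{EMM15} J.~A.~Ellis-Monaghan and I.~Moffatt, Evaluations of topological Tutte polynomials,
\emph{Combin. Probab. Comput.} 24 (2015), 556--583.

\bibitem{Ja90} F.~Jaeger, On transition polynomials of 4-regular graphs, in \emph{Cycles and Rays},
Kluwer, Dordrecht, 1990, 123--150.

\bibitem{KSW} L.~H.~Kauffman, D.~S.~Silver and S.~G.~Williams, The Penrose--Kauffman polynomial,
arXiv:2604.16635.

\bibitem{Mo12} I.~Moffatt, Partial duals of plane graphs, separability and the graphs of knots,
\emph{Algebr. Geom. Topol.} 12 (2012), 1099--1136.

\bibitem{Oxley} J.~Oxley, \emph{Matroid Theory}, 2nd edn, Oxford University Press, 2011.

\end{thebibliography}

\end{document}
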